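\documentclass[prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{Sharp cycle correction to the non-backtracking bound for the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The site percolation threshold $p_c$ of a quasi-transitive graph is at least $1/\rho$, where $\rho$ is the spectral radius of the Hashimoto matrix. We determine the error of this bound. Whenever $p_c<1$, the gap $\rho p_c-1$ is given by an explicit expression in the diagonal entries of the powers of the same matrix, up to factors that depend only on the maximum degree and the number of vertex orbits. When long cycles contribute little, we also find the exact leading coefficient. This covers all graphs of large girth whose growth is not polynomial.
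\end{abstract}
\maketitle

Percolation is a basic model for the failure of a network and for the spread of an infection through it. Its threshold is known exactly for very few graphs, so estimates that can be read off a matrix are widely used. Most of them treat the graph as if it had no cycles. It is then important to know how far the cycles move the threshold.

The \emph{Hashimoto matrix} $H$ is indexed by directed edges, with $H(e,f)=1$ if $f$ starts where $e$ ends and is not the reverse $\bar e$ of $e$, and $H(e,f)=0$ otherwise. Let $\rho$ be its spectral radius on bounded vectors, that is, the growth rate of the number of non-backtracking walks. For site percolation on a quasi-transitive graph, Hamilton and Pryadko \cite{HP} obtained
\begin{equation}\label{HP}
\Delta\equiv\rho\,p_c-1\ge0,
\end{equation}
with equality on trees; see also Refs.~\cite{KNZ,Lyons,BS}.

Less is known about the size of $\Delta$. The results of Martineau and Severo on covering maps \cite{MS} make the inequality strict in the presence of cycles (see also Ref.~\cite{Bhadoo}), with quantitative bounds which they describe as poor. For bond percolation on uniformly nonamenable regular graphs of girth $g$, Benjamini, Nachmias and Peres \cite{BNP} bounded the gap by $O(1/g)$. The locality theorems for bond \cite{EH} and site \cite{TN} percolation imply that the gap vanishes as $g\to\infty$ on transitive graphs of fixed degree with $p_c$ bounded away from one. None of these results identifies its order. The analogous order is known for spread-out bond percolation on $\ZZ^D$, from the lace expansion \cite{HS} and from comparisons with branching random walk \cite{FP,Hong,Unified}, but these works rely on the Euclidean lattice.

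\begin{example}\label{ex}
Take the Cayley graph of the free product of $\ZZ_g$ and $d-2\ge1$ copies of $\ZZ_2$. Each vertex lies on one $g$-cycle and on $d-2$ bridges, and $\rho=d-1$. The bridges reached by a cluster form a branching process, which is critical when
\[
p\Big[d-3+(d-2)\sum_{j=1}^{g-1}\big(p^j+p^{g-j}-p^{g-1}\big)\Big]=1 .
\]
Expanding about $p=1/(d-1)$ gives $\Delta\sim d^{-1}(d-2)^2g\,(d-1)^{-g}$ as $g\to\infty$.
\end{example}

Thus a cycle of length $n$ appears to contribute about $n\rho^{-n}$. On the square lattice, however, the sum of such terms over closed non-backtracking walks diverges, so a cutoff is needed. In this work we show that the correct cutoff is the length $1/\Delta$, and that the resulting formula gives the order of $\Delta$ on every quasi-transitive graph with $p_c<1$.

Throughout, $\G$ is an infinite connected simple graph which is not a tree, and $g$ is its girth. Its degrees are at most $d$, and its automorphism group $\Gamma$ has at most $k$ orbits of vertices. Vertices are open independently with probability $p$, and $p_c$ is the threshold for an infinite open cluster. Positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $d$, $k$ and any indicated subscripts. For a set of vertices $S$, let $\partial S$ be its outer vertex boundary and $\bar S=S\cup\partial S$. For integers $n,T\ge1$ put
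\begin{equation}
b_n=\rho^{-n}\max_eH^n(e,e),\qquad
\beta(T)=\sum_{n\le T}nb_n,\qquad
\nabla(T)=\frac1T+\sum_{n\le T}n^2b_n .
\end{equation}
Our main result is the following.

\begin{theorem}\label{order}
Let $\Delta_*=\inf_{T\ge1}\,[\,1/T+\beta(T)\,]$. Then $p_c\ge(1+c\Delta_*)/\rho$. If $p_c<1$, then also $p_c\le(1+C\Delta_*)/\rho$.
\end{theorem}

It will follow from a more precise statement, for which we need some notation. Repeated deletion of the vertices of degree one ends after at most $k$ passes and changes none of $p_c$, $\rho$, $b_n$. We therefore assume that all degrees are at least two. All \emph{walks} are non-backtracking. A \emph{circuit} is a sequence of directed edges $\gamma=(\gamma_1,\dots,\gamma_n)$ with $H(\gamma_i,\gamma_{i+1})=1$ for all $i$ modulo $n$; it may repeat vertices.

Every vertex is within distance $k$ of a shortest cycle, so both sides of any bridge contain cycles. Hence any two edges lie in a finite connected subgraph which has minimum degree at least two and is not a cycle. The Hashimoto matrix of such a subgraph is irreducible \cite{KS}, so $H$ is irreducible. On $\Gamma$-invariant vectors, $H$ acts as an irreducible matrix of size at most $kd$ with entries in $\{0,\dots,d\}$. There are finitely many such matrices, and some row sum is at least two. It follows that $\rho\ge1+c$, and that $H\phi=\rho\phi$ for an invariant vector $\phi\asymp1$. We call $\phi(e)$ the \emph{weight} of $e$. Let $(X_t)$ be the Markov chain with kernel
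\[
P(e,f)=H(e,f)\,\phi(f)/[\rho\,\phi(e)],
\]
and let $\nu$ be the stationary distribution of its projection to the orbits $[e]$ of directed edges.

For a circuit $\gamma$, let $o_i$ be the total weight of the edges leaving the head of $\gamma_i$, other than $\bar\gamma_i$ and $\gamma_{i+1}$, and let $\mathrm{out}(\gamma)=\sum_io_i$. The eigenvalue equation reads
\begin{equation}\label{tel}
\rho\,\phi(\gamma_i)=\phi(\gamma_{i+1})+o_i .
\end{equation}
Let $\mathcal C_n(e)$ be the set of circuits of length $n$ which start at the head of $e$ and have $\gamma_1\ne\bar e$ and $\gamma_n\ne e$. Define
\begin{equation}\label{B}
B(T)=\frac12\sum_{n\le T}\rho^{-n}\sum_{[e]}\frac{\nu[e]}{\phi(e)}\sum_{\gamma\in\mathcal C_n(e)}\mathrm{out}(\gamma).
\end{equation}
The $n$th term is $\asymp nb_n$, so $B\asymp\beta$. Indeed, $\mathrm{out}(\gamma)\asymp n$ by Eq.~(\ref{tel}). Also, any circuit through a given edge can be restarted at the next vertex of degree at least three, and it then belongs to $\mathcal C_n(e)$ for some $e$ entering that vertex. On a Cayley graph of degree $d$ with identity $o$, Eq.~(\ref{B}) becomes
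\begin{equation}\label{Cayley}
B(T)=\frac{(d-2)^2}{2d}\sum_{n\le T}\frac{n}{(d-1)^n}\sum_{e\text{ leaving }o}H^n(e,e).
\end{equation}

\begin{theorem}\label{sharp}
For every $\delta\in(0,1)$ there is $\eta=\eta(\delta,d,k)>0$ such that $\nabla(T)\le\eta$ implies
\[
\Delta\ge(1-\delta)B(T),
\]
and, if $p_c<1$,
\[
\Delta\le(1+\delta)B(T)+\delta/T .
\]
\end{theorem}

We begin with estimates on walks. Let $J_n(x,y)$ be $\rho^{-n}$ times the number of walks of length $n$ from $x$ to $y$, and let $u_n=\sup_{x,y}J_n(x,y)$. The kernel $J_n$ is symmetric and has row sums at most $C$, because $\phi\asymp1$. Hence $u_{n+m}\le Cu_n$. Clearly $b_n\le u_n$. Put
\[
\hat b_n=\sum_{0\le s<n/2}(s+1)^2\rho^{-s}b_{n-2s},
\qquad\text{so that}\qquad
\sum_{n\le T}n^i\hat b_n\le C\sum_{n\le T}n^ib_n\quad(i=0,1,2).
\]

\begin{lemma}\label{walks}
(a) There are at most $C\rho^{j+m}\hat b_{j+m}$ pairs of distinct walks, of lengths $j,m\ge0$, which start at a given vertex and have a common endpoint.

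(b) For $i=1,2$, we have $\sum_{m\le n\le T}n^iu_n\le Ce^{-cm}+C\sum_{n\le T}n^ib_n$.

(c) We have $T^3u_T\le C\nabla(T)$, and $\beta(qT)\le Cq^2[\beta(T)+e^{-cT}]$ for $q\ge1$.
\end{lemma}

\begin{proof}
Remove the common initial segment of the two walks, and then their common final segment. If both remainders are non-empty, they form a circuit. Otherwise one of them is a closed walk, which is a circuit together with a tail traversed in both directions. If the two segments and the tail have total length $s$, the circuit has length $j+m-2s$. Counting these pieces gives (a).

Since $J_{2m}(x,y)\le\sum_zJ_m(x,z)J_m(y,z)$, the Cauchy--Schwarz inequality and (a) give $u_{2m}\le C(\rho^{-m}+\hat b_{2m})$. This implies (b). For (c), take $m=T/2$ in (b) and use $b_{n'}\le u_{n'}\le Cu_n$ for $n'\ge n$.
\end{proof}

Next we describe a cluster by a branching process, as in Ref.~\cite{FP}. Fix a directed edge $e$, the \emph{founder}. A \emph{particle} of generation $t$ is a walk consisting of $e$ and $t$ further edges. It sits at its last vertex and has the weight of its last edge. The particles form a tree, whose simple paths trace walks in $\G$. Order the particles by generation, and in a fixed way within generations. Each particle has an independent coin which succeeds with probability $p$, and it is \emph{born} if the coins of all its proper ancestors succeed. The founder is \emph{live}. Any other particle is live if it is born, its parent is live, and no earlier live particle sits at the same vertex.

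Live particles occupy distinct vertices, so their coins can serve as the states of these vertices. They then perform a breadth-first search of the cluster of the head of $e$, and of its boundary, in $\G$ with the edge $e$ deleted.

Run the chain from $X_0=e$, and regard $X_0,\dots,X_L$ also as a line of particles, the \emph{spine}. Let $\kappa_L(e)$ be the probability that $X_L$ is not live, given that it is born. By the definition of $P$, the expected total weight of the live particles of generation $L$ is
\begin{equation}\label{mean}
(p\rho)^L\,[1-\kappa_L(e)]\,\phi(e).
\end{equation}
The lower bound in Theorem~\ref{sharp} rests on the following two Lemmas.

\begin{lemma}\label{sub}
If $\sup_e(p\rho)^L[1-\kappa_L(e)]<1$ for some $L$, then $p\le p_c$.
\end{lemma}

\begin{proof}
Consider paths from the head of $e$ which avoid the edge $e$ and are open except possibly at the last vertex. Let $\chi_R(e)$ be the expected number of vertices reached by such paths in at most $R$ steps. A shortest such path of length at least $L$ passes through a live particle of generation $L$, and afterwards avoids the vertices of all earlier generations. Condition on the states of those vertices and use Eq.~(\ref{mean}). The finite number $\chi=\sup_e\chi_R(e)/\phi(e)$ then satisfies $\chi\le C_L+\theta\chi$, where $\theta<1$ is the supremum in the hypothesis. So $\chi$ is bounded uniformly in $R$, and all clusters are finite.
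\end{proof}

\begin{lemma}\label{loss}
Let $p\rho=1+\epsilon$ with $0\le\epsilon L\le1$, and put $\lambda=L\beta(2L)$. For every $e$ and every $T\le L$,
\[
(L-T)B(T)-\mathcal E\le\kappa_L(e)\le LB(2L)+\mathcal E,
\qquad \mathcal E=C\lambda\,(\lambda+\epsilon L+1/g).
\]
\end{lemma}

\begin{proof}
Call $(t,v)$, with $t\le L$, an \emph{obstruction} if $v$ is a born particle off the spine, of generation at most $t-3$, whose coin fails, and which reaches the vertex of $X_t$ along a different edge than $X_t$ does. Let $X_s$ be the last common ancestor of $v$ and $X_t$. The tree path $\pi$ between $v$ and $X_t$ traces a circuit. Read from $X_s$ in the direction of the spine, it is an element of $\mathcal C_n(X_s)$ with $n\le2L$.

Conversely, given that $X_s$ ends with the edge $f$, each $\gamma\in\mathcal C_n(f)$ and each $j=t-s$ with $(n+3)/2\le j<n$ produce an obstruction with probability
\[
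\rho^{-j}\frac{\phi(\gamma_j)}{\phi(f)}\,p^{n-j-1}(1-p)
=[1+O(\epsilon L)]\,\rho^{-n}\,\frac{(\rho-1)\phi(\gamma_j)}{\phi(f)} .
\]
By Eq.~(\ref{tel}), the sum of $(\rho-1)\phi(\gamma_j)$ over these $j$ is $\sum_{j>n/2}o_j+O(1)$. Reversing $\gamma$ exchanges its two halves and keeps the numbers $o_j$. The average over the two orientations is therefore $\frac12\mathrm{out}(\gamma)+O(1)$. Since the projected chain is finite and irreducible, $\sum_{s<m}\PP(X_s\in[f])=m\nu[f]+O(1)$. Also $\sum_{n\le2L}b_n\le\beta(2L)/g$, and $\lambda=0$ unless $2L\ge g$. Hence the expected number of obstructions is at most $LB(2L)+\mathcal E$. The expected number with $s<L-T$ and $n\le T$ is at least $(L-T)B(T)-\mathcal E$.

For the upper bound, let $X_t$ be the first particle of the spine which is not live, and let $v$ be the live particle at its vertex. By Lemma~\ref{walks}(a), the cases where $v$ is on the spine or has generation at least $t-2$ have total probability at most $CL\sum_{n\le2L}\hat b_n\le C\lambda/g$. In all other cases $(t,v)$ is an obstruction. Indeed, the parents of $v$ and $X_t$ are distinct live particles, so the last edges differ. If the coin of $v$ succeeded, a child of $v$ would reach the vertex of $X_{t-1}$ before generation $t-1$, and $X_{t-1}$ would not be live.

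For the lower bound, call an obstruction \emph{clean} if $v$ and $X_{t-1}$ are live. There is at most one clean obstruction, and if there is one, $X_L$ is not live. If $(t,v)$ is not clean, then the line of $v$ or of $X_{t-1}$ contains a particle $w$ which is not live but has a live parent. It shares its vertex with an earlier live particle $w'$. The tree path $\pi'$ from $w$ to $w'$ is live apart from $w$, so it traces a cycle. It lies in generations below $t$.

If $\pi$ and $\pi'$ share no edge, then $w$ is one of $X_1,\dots,X_s$. By the Markov property at $w$, the expected number of such configurations is at most $C\lambda^2$.

Otherwise the two paths share a segment of length $m_0\ge1$, running from $w$ to some particle $y$. The rest of $\pi$, with its two ends identified, and the rest of $\pi'$ trace walks of lengths $m_1\ge1$ and $m_2\ge0$ from the vertex of $y$ to that of $w$. These two walks are distinct. This is clear if $m_2=0$. If $m_2>0$, then $y\ne v$ because $v$ has no born children, and $y\ne X_t$. Thus $y$ is interior to $\pi$, and the two walks begin with different edges. Consequently $m_1+m_2\ge g$.

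The figure thus consists of a circuit of length $\ell=m_0+\min(m_1,m_2)\le2L$, an attached walk of length $m=\max(m_1,m_2)\ge g/2$, and a stem leading to the founder. Given $\ell$ and $m$, there are at most $L$ choices for the length of the stem, $\ell+m$ for its point of attachment, $\min(\ell,m)+1$ for $m_0$, and $m+1$ for the position of $X_t$. This leaves at most $CL\ell m^2$ shapes. A particular figure with $j$ edges in all has probability at most $C\rho^{-j}$. Each shape therefore contributes at most $Cb_\ell u_{\lceil m/2\rceil}$: if the stem ends on the attached walk, sum freely over the shorter part of that walk, then over the circuit, and bound the longer part by $u$; otherwise bound the whole attached walk by $u_m$. By Lemma~\ref{walks}(b) the total is at most
\[
CL\beta(2L)\sum_{g/2\le m\le2L}m^2u_{\lceil m/2\rceil}\le C\lambda\,(e^{-cg}+\lambda).\qedhere
\]
\end{proof}

Below, $o(\cdot)$ refers to $\eta\to0$, uniformly in $\G$. In this limit $T\to\infty$, and also $g\to\infty$, since $b_g\ge\rho^{-g}$.

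\begin{proof}[Proof of the lower bound in Theorem~\ref{sharp}]
Let $T_0$ be the largest integer with $T_0\beta(T_0)\le\sqrt\eta$. Since $T\ge1/\eta$ and $\beta(T)\le\eta$, we have $T_0\ge\lfloor\eta^{-1/2}\rfloor$. Maximality and Lemma~\ref{walks}(c) give $T_0B(T_0)\asymp\sqrt\eta$. Take $L=\lceil4/\delta\rceil T_0$ and $\epsilon=(1-\delta/2)B(T_0)$. Then $\lambda+\epsilon L\le C_\delta\sqrt\eta$, and Lemma~\ref{loss} gives
\[
\inf_e\kappa_L(e)\ge(1-\delta/4)LB(T_0)-o(\sqrt\eta)>\epsilon L .
\]
By Lemma~\ref{sub}, $\Delta\ge\epsilon$. Finally, $B(T)\le B(T_0)+C\eta/T_0=[1+o(1)]B(T_0)$.
\end{proof}

The upper bound requires information about $\G$ at large scales. We use the following alternative, whose constants are uniform in $\G$.

\begin{lemma}\label{geom}
Let $D\ge2$. If $p_c<1$, at least one of the following holds.

(A) We have $|\partial S|\ge c_D|S|^{1-1/D}$ for all finite $S$, and $u_n\le C_Dn^{-D}$ for all $n\ge1$.

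(B) There is a map $h$ from directed edges to $\mathbb R^2$ such that $h(X_t)$ is a martingale, $|h(e)-h(f)|\le C_D$ whenever $e$ and $f$ share a vertex, and $\EE[(\theta\cdot(h(X_L)-h(X_0)))^2]\ge c_DL$ for every $X_0$, every unit vector $\theta$ and every $L\ge C_D$.

If the growth of $\G$ is not polynomial, (A) holds without any assumption on $p_c$.
\end{lemma}

\begin{proof}
Join two vertices of a fixed orbit if they are within distance $2k$. The resulting transitive graph $\G'$ has bounded degree and is quasi-isometric to $\G$ with uniform constants. The same is true of the undirected graph of transitions of $P$. Indeed, all directed edges at a vertex of degree at least three are within distance three in that graph, and chains of vertices of degree two have bounded length.

Put $D'=2D+1$, and let $V(n)$ be the volume of a ball of radius $n$ in $\G'$. Tessera and Tointon \cite[Corollary 2.4]{TT1} give $n_0(D')$ with the following property. If $V(n)\le n^{D'}V(1)$ for some $n\ge n_0$, then $\Gamma$ has a finitely generated quotient which is quasi-isometric to $\G'$, in which vertex stabilizers have finite image, and which has a nilpotent subgroup of index at most $C_D$. In particular the growth is then polynomial.

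If there is no such $n$, then $V(n)\ge c_Dn^{D'}$ for all $n$. The Coulhon--Saloff-Coste inequality for transitive graphs \cite[Proposition 5.1]{TT2} turns this into $|\partial S|\ge c_D|S|^{1-1/D'}$, which passes to the other two graphs. The measure $\phi(e)\phi(\bar e)\asymp1$ is stationary for $P$, and the stationary flows into and out of a finite set are equal. Hence the flow out of a finite set $S$ of directed edges is at least $c_D|S|^{1-1/D'}$. For a lazy chain, reversible or not, this bounds the $n$-step transition probabilities by $C_Dn^{-D'/2}$ \cite{MP}. Since $P^n\le C\sqrt n\,[(I+P)/2]^{2n}$ entrywise, (A) follows.

Suppose there is such an $n$. The nilpotent subgroup is not virtually cyclic, as $p_c<1$, so it maps onto $\ZZ^2$. We obtain a subgroup $\Gamma_0\le\Gamma$ of index at most $C_D$ and a surjective homomorphism $\psi:\Gamma_0\to\ZZ^2$ which vanishes on stabilizers. Choose $h$ with $h(\omega e)=h(e)+\psi(\omega)$ for $\omega\in\Gamma_0$. Modulo $\Gamma_0$ the chain is irreducible and has at most $C_D$ states.

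The stationary mean increment $\mathbf m$ of $h(X_t)$ vanishes. Otherwise, from any starting edge, $\mathbf m\cdot[h(X_n)-h(X_0)]>n|\mathbf m|^2/2$ except with exponentially small probability. By polynomial growth, some pair $(e,f)$ with such a displacement has $P^n(e,f)$ bounded below by a negative power of $n$. But $P^n(\bar f,\bar e)\asymp P^n(e,f)$, and the reversed pair has the opposite displacement up to a bounded error. This is a contradiction.

We can therefore solve the Poisson equation on the quotient, and add a $\Gamma_0$-invariant function to $h$ so that $h(X_t)$ is a martingale. Sum $ww^{\mathsf T}$ over the $\Gamma_0$-orbits of transitions, where $w$ is the increment of $h$. This matrix is non-singular, because $H$ is irreducible and $\psi$ is onto. A linear change of coordinates makes it the identity, after which all increments are bounded. Each orbit of transitions is used with probability at least $c_D$ in any $C_D$ consecutive steps. This gives (B).
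\end{proof}

In case (A) we use a finite-size criterion. Its proof adapts the exploration of Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST}, including an argument which they draw from Ref.~\cite{Hutch}. To keep all losses polynomial, we replace their open balls by enhancements in the sense of Aizenman and Grimmett \cite{AG}. Let $K_A$ be the union of a set $A$ and all open clusters which meet $\bar A$.

\begin{lemma}\label{finite}
Suppose $|\partial S|\ge c_0|S|^{1-1/500}$ for all finite $S$. Let $1/\rho\le p\le(1+1/\rho)/2$, and let $n\ge n_0(c_0,d,k)$ be an integer. If
\begin{equation}\label{hyp}
\EE_p\exp(-|K_A|/n^{200})\le\exp(-n^{1/100})\quad\text{for all finite $A$ with }|A|\ge n,
\end{equation}
then $p_c\le p+Cn^{-1/200}$.
\end{lemma}

\begin{proof}
Put $N=n^{200}$. Mark vertices independently as \emph{ghosts} with probability $1-e^{-1/N}$. The left side of (\ref{hyp}) is the probability that $K_A$ contains no ghost. Since $K_A=\bigcup_{x\in A}K_{\{x\}}$, some vertex $o$ satisfies
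\begin{equation}\label{o}
\PP(|K_{\{o\}}|\ge n)\ge1/(3n),\qquad \EE|K_{\{o\}}|\ge N/(2n).
\end{equation}
We show that if $p<p_c$, then (\ref{hyp}) holds with $(p,n)$ replaced by $(p+Cn^{-1/200},N)$. Under iteration the increments of $p$ have sum at most $Cn^{-1/200}$, so the parameters stay bounded away from $0$ and $1$. Either some parameter reaches $p_c$, or the limiting parameter has infinite mean cluster size by (\ref{o}). The mean cluster size on a quasi-transitive graph is finite below $p_c$ \cite{AV}, so the Lemma follows.

\emph{Well-connected sets.} Start with $S=\{o\}$. At each step, add to $S$ every $y\in\partial S$ which is joined to $o$ by an open path in $S\cup\{y\}$ with probability at least $n^{-3}$. By (\ref{o}), some vertex is added as long as $|S|<n$. The set $S$ is invariant under the stabilizer of $o$, so it has a well-defined translate centered at each vertex of $\Gamma o$. Stop when $|S|\ge n$ or when some vertex lies in $n$ translates. Both numbers are then at most $(d+1)n$.

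Let $V_x$ be the union of the ball of radius $k$ about $x$ and all translates meeting it. Then $|V_x|\ge n$. Let $U_x$ be the union of $V_x$ and the sets $V_y$ with $y$ adjacent to $x$. These sets are connected. For large $n$, we have $|\bar U_x|\le n^3$, and each vertex lies in at most $n^3$ of the sets $\bar U_x$. By Harris' inequality, any two vertices of $\bar U_x$ are joined by an open path in $\bar U_x$ with probability at least $n^{-13}$.

\emph{Enhancement.} Add the following independent variables to the original states. Each directed edge $(y,v)$ has a \emph{spark}, which opens $v$, with probability $n^{-1/200}$. Each vertex $x$ has a \emph{small lamp}, which opens $U_x$, and a \emph{large lamp}, which opens $\bar U_x$. Each lamp is lit with probability $n^{-20}$. We claim that, for any density of ghosts, the probability that $K_A$ contains a ghost in this model is at most its value in ordinary percolation at $p+dn^{-1/200}+4/n$.

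Sparks only raise the site parameter $p'$. It suffices to treat large lamps, lit with probability $\sigma\le2n^{-20}$, in a finite volume. Fix a lamp $U=\bar U_x$. Condition on its being unlit and on a ghost-free value $K$ of $K_A$. The lamp can be pivotal only if $U$ meets $\bar K$, and some $y\in U\setminus K$ is a ghost or lies in or next to an open cluster containing a ghost. For fixed $y$ this event is increasing in the unconditioned variables. So is the event that $y\in\partial K$ or that an open path in $U\setminus\bar K$ joins $y$ to a neighbor of $U\cap\partial K$. The latter event has probability at least $n^{-13}$. When both occur, a vertex of $U$ is pivotal. Harris' inequality gives
\[
\PP(U\text{ is pivotal})\le2n^{16}\sum_{v\in U}\PP(v\text{ is pivotal}).
\]
By Russo's formula, the derivative in $\sigma$ is at most $2n^{19}$ times the derivative in $p'$. Integration proves the claim.

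\emph{Many contacts.} Fix a finite set $S$. Let $\Omega_S$ be the union of the clusters containing ghosts when we use only the states and ghosts outside $S$, the sparks which open vertices outside $S$, and the small lamps with $x\notin S$. We claim that for integers $t\le c_0n^{-41}|S|^{1-1/500}$,
\begin{equation}\label{touch}
\PP(|\bar\Omega_S\cap\partial S|\ge t)\ge(1-n^{-30})^t .
\end{equation}
We grow a set $\mathcal R\subseteq\Omega_S\setminus S$, initially empty, and write $Z=\bar{\mathcal R}\setminus S$. At each stage the original states outside $S\cup Z$, the ghosts outside $S\cup\mathcal R$, and the sparks $(y,v)$ with $y\notin\mathcal R$ are unexamined. Suppose $|Z\cap\partial S|<t$.

For a finite set $U$, let $Q(U)$ consist of $U\setminus S$ and the vertices reached from it through originally open vertices outside $S\cup Z$. Call $U$ \emph{useful} if $Q(U)$ meets $\partial S\setminus Z$. Call it \emph{anchored} if $Q(U)$ meets $Z$, contains a ghost, or sends a spark into $Z$. Both events are increasing.

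Let $x\notin S$. If $V_x$ meets $S\cup Z$, then it meets $\partial S\cup Z$, and is certainly useful or anchored. Otherwise, let $E$ be the event that $Q(V_x)$ has no ghost and misses $\partial S$, and let $j$ be the number of its neighbors in $Z$. Giving $Z$ fresh states, we see from (\ref{hyp}) that $\EE[(1-p)^j;E]\le\exp(-n^{1/100})$. By Jensen's inequality, the probability that $V_x$ is neither useful nor anchored is at most
\[
\EE[(1-n^{-1/200})^j;E]\le\exp(-cn^{1/200})\le n^{-62}.
\]
By Harris' inequality, one of the two properties has probability at least $1-n^{-31}$. Call $x$ \emph{inner} if usefulness does.

There are finitely many inner vertices, since $p<p_c$, and they include $\partial S\setminus Z$. The union of $S$ and the inner vertices has at least $n^{41}t$ boundary vertices, of which fewer than $t$ lie in $\partial S$. Any other boundary vertex $x$ is not inner but has an inner neighbor. Hence $U_x$ is both useful and anchored with probability at least $1-2n^{-31}$. Test the small lamps of $n^{40}$ such vertices not tested before; there are enough for $t$ stages. One of them is lit, except with probability $e^{-n^{20}}$. Explore the corresponding $Q(U_x)$, and add it to $\mathcal R$ if $U_x$ is useful and anchored. Each stage increases $|Z\cap\partial S|$ with conditional probability at least $1-n^{-30}$, which proves (\ref{touch}).

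\emph{Growth.} Let $K=K_A$ in the enhanced model. Let $\Omega$ be the union of the clusters containing ghosts when the large lamps are switched off. Let $E'$ be the event that $K$ has no ghost and that at least $t/n^3$ of the sets $\bar U_x$ meet both $\bar K$ and $\bar\Omega$. Reveal everything except the large lamps which meet $\bar\Omega$, and let $K'$ be the value of $K_A$ with those lamps off. On $E'$ we have $K=K'$, and all the unrevealed lamps meeting $\bar K'$ are unlit. Hence $\PP(E')\le\exp(-tn^{-23})$.

On the other hand, condition on a ghost-free, hence finite, value of $K$, and let $S$ be the union of the sets $U_x$ meeting $\bar K$. The variables defining $\Omega_S$ are unconditioned. The event in (\ref{touch}) implies $E'$, because every vertex of $\partial S$ lies in a set $\bar U_x$ which meets $\bar K$. Taking $t=\lfloor c_0n^{-41}m^{1-1/500}\rfloor$ and comparing the two estimates, we find for $m\ge N$ that
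\[
\EE[e^{-|K|/N};|K|\ge m]\le\exp(-n^{-65}m^{1-1/500}).
\]
If also $m\le N^{250}$, then $m/N\le n^{-100}m^{1-1/500}$, and so $\PP(m\le|K|\le2m)\le\exp(-n^{100})$. For $|A|\ge N$, a sum over dyadic $m$ gives $\EE\exp(-|K|/N^{200})\le\exp(-N^{1/100})$. Removing the enhancement completes the proof.
\end{proof}

In case (B) we use a block construction, a method applied to spatial epidemics in Refs.~\cite{LPZ,Hong,Unified}. Here it must work with a growth rate only slightly above the loss found in Lemma~\ref{loss}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{sharp}]
It suffices to show that $\Delta\le B(T)+2\delta/T$ when $T\beta(T)\le1$, and then to adjust $\delta$ and $\eta$. Indeed, if $T\beta(T)>1$, use instead the largest $T'$ with $T'\beta(T')\le1$. It satisfies $1/T'\le2\beta(T)\le CB(T)$ and $\nabla(T')\le3\eta$.

Take $p\rho=1+\epsilon$ with $\epsilon=B(T)+\delta/T$. Let $L=\lfloor aT\rfloor$ for a small constant $a$, and put $\alpha=a\delta/10$. Lemma~\ref{loss} gives $\kappa_L(e)\le LB(T)+Ca^2+o(1)\le Ca$. Hence, for small $a$ and then small $\eta$,
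\begin{equation}\label{super}
(p\rho)^L[1-\kappa_L(e)-a^2]\ge1+5\alpha\quad\text{for all }e .
\end{equation}

We run the particle process in rounds $i=0,1,\dots$. Round $i$ starts with a finite list $A_i$ of founders, each with its own independent coins. The \emph{family} of a founder consists of its live particles of generations $0,\dots,L$, where liveness refers to that founder alone. Those of generation $L$ are \emph{heirs}, and the others are \emph{workers}. For $i\ge1$, an heir of round $i$ is \emph{spoiled} if one of its $L$ proper ancestors shares a vertex with a worker of another family from a round $\le i$. The list $A_{i+1}$ is chosen among the unspoiled heirs.

Go through the workers of rounds $1,2,\dots$ in order, and let the coin of the first worker at each vertex be the state of that vertex. Give all remaining vertices fresh states. This is site percolation, independent of round $0$. The line from $A_1$ to the parent of any later unspoiled heir is an open self-avoiding path. In particular, $p\ge p_c$ if the lists stay non-empty forever with positive probability.

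Comparison with the born particles shows that a founder has at most $CL$ workers on average. Summing over last common ancestors shows that its number of heirs has second moment at most $CL$. To control spoiling, condition on the rounds $\le i-2$, and fix a sublist $A\subseteq A_{i-1}$ and a set of vertices $W$. Consider the heirs of round $i$ which descend from $A$ and are spoiled at a vertex of $W$ or by a descendant of $A$. Their expected number is at most
\begin{equation}\label{spoil}
C|A|\,\big[\nabla(T)+(|W|+L|A|)\,Lu_L\big].
\end{equation}
To see this, embed both rounds in the trees of born particles of depth $2L$ founded by $A$. The spoiled ancestor has generation $t\in[L,2L)$, so its expected occupation of any vertex is at most $Cu_L$. This bounds the collisions with $W$ and with other trees. A collision within one tree has a last common ancestor of generation $s<L$. If the two branches have total length $n\le4L$, there are at most $n^2$ choices of $(s,t)$, and each contributes at most $C\hat b_n$ by Lemma~\ref{walks}(a). This proves (\ref{spoil}).

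We apply Lemma~\ref{geom} with the value $D\ge500$ required in case (A). It depends only on $\delta,d,k$. In case (B) the constant $a$ is chosen afresh, after $D$.

\emph{Case (A).} We verify (\ref{hyp}) with $n=T^{400}$, using ghosts as before. Here $\nabla(T)\le C_DT^{-1/2}$, as one sees by splitting the sum at $\sqrt T$. Let $A_0$ be $T^2$ copies of one edge, and keep all unspoiled heirs. Write $\phi(A_i)$ for the total weight of $A_i$. Call round $i$ \emph{good} if its heirs have weight between $(1+4\alpha)\phi(A_i)$ and $3\phi(A_i)$, it has at most $T^2|A_i|$ workers, and, for $i\ge1$, its spoiled heirs have weight at most $\alpha\phi(A_{i-1})$.

While the rounds are good, the weight grows by a factor at least $1+3\alpha$ per round. It exceeds $Tn^{200}$ after $C_\alpha\log T$ rounds, during which all populations are at most $T^{C_\alpha}$. For large $D$, the inequalities of Chebyshev and Markov, together with (\ref{spoil}), show that a given one of these rounds is the first bad one with probability at most $C_{\alpha,D}T^{-1/2}$. Thus, with probability $1-o(1)$, one of at most $CT^2$ vertices of $A_1$ is joined to a ghost by an open path of length at most $C_\alpha T\log T$.

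Let $E_x$ be the event that $x$ is joined to a ghost by an open path of length at most $t$. The list $A_1$ is independent of the states, and every vertex is within distance $k$ of every orbit. Hence, for a suitable $t\le C_\alpha T\log T$, we have $\PP(E_x)\ge cT^{-2}$ for all $x$.

Let $W_x$ be the set of vertices examined by a breadth-first search of depth $t$ from $x$. This search decides $E_x$. We have
\[
I(x,y)\equiv\sum_z\PP(z\in W_x)\PP(z\in W_y)\le\sum_{i,j\le t}(p\rho)^{i+j}\sum_zJ_i(x,z)J_j(z,y).
\]
The terms with $i,j\le T$ have sum over $y$ at most $CT^2$. The others total at most $Ct^2(p\rho)^{2t}u_T\le T^{-20}$ for large $D$. Thus for each $x$ there are at most $CT^{22}$ vertices $y$ with $I(x,y)>2T^{-20}$. Any set $A$ of size at least $n$ therefore contains $T^7$ vertices $x_j$ with $I(x_i,x_j)\le2T^{-20}$ for $i\ne j$.

Condition on the failure of $E_{x_1},\dots,E_{x_{j-1}}$ and on the corresponding searches, which examine a set $W$. Resampling $W$ shows that $E_{x_j}$ has conditional probability at least $\PP(E_{x_j})-\sum_{z\in W}\PP(z\in W_{x_j})$. By Harris' inequality, the failures can only decrease $\PP(z\in W)$. So, given the failures, $E_{x_j}$ has probability at least $cT^{-2}-2T^{-13}$. Consequently $K_A$ has no ghost with probability at most $\exp(-cT^5)\le\exp(-n^{1/100})$. Lemma~\ref{finite} gives $p_c\le p+CT^{-2}$, as required.

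\emph{Case (B).} Constants may now depend on $D$ and $\delta$. Place a particle with last edge $f$ at the point $h(f)/\sqrt L$ of the plane. Put $r=\log(1/a)$. Delete from each family the particles farther than $r$ from the founder, together with their descendants. By Azuma's inequality, this removes the spine with probability at most $a^2$.

Let $\EE'$ denote expectation for the spine conditioned to end in an heir, and let $\xi$ be its displacement. The conditioning event has probability at least $1-Ca$. Without it, $\xi$ has mean zero and a bounded fourth moment. By H\"older's inequality, for small $a$ and every unit vector $\theta$,
\[
|\xi|\le r,\qquad|\EE'\xi|\le Ca^{3/4},\qquad\EE'(\theta\cdot\xi)^2\ge c,\qquad\EE'|\xi|^4\le C .
\]
Let $F(z)=(R-|z|)_+^2$, where $R\ge10r$ is large in terms of $a$. For every $z$ and every random $\xi'$ with $|\xi'-\xi|\le a$,
\begin{equation}\label{test}
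\EE'F(z+\xi')\ge(1-\alpha)F(z).
\end{equation}
This is immediate if $|z|\le R/2$ or $|z|\ge R$. Otherwise put $s=R-|z|$ and $Y=-\xi\cdot z/|z|-2a$. Then $F(z+\xi')\ge(s+Y)_+^2\ge s^2+2sY+Y_+^2$. The moment bounds give $\EE'|Y|\ge c$, and hence $\EE'Y_+^2\ge c$. The expectation is thus at least $s^2-Csa^{3/4}+c$, which exceeds $(1-\alpha)s^2$ for small $a$.

Tile the plane by squares of side $\tau=a/3$ centered on $\tau\ZZ^2$, and let $z_w$ be the center of the square containing the particle $w$. Fix a large integer $M$. Let $A_0$ be $ML$ copies of one edge, placed at the origin by translating $h$. To form $A_{i+1}$, use only the squares whose centers have first coordinate within $R$ of $\tau(i+1)$. From each of them take all unspoiled heirs, or the first $ML$ if there are more. Define
\[
\mathcal M(i,j)=\sum_{w\in A_i}\phi(w)F\big(z_w-\tau(i,j)\big),\qquad\mu=ML\,F_{\min}\min\phi,
\]
where $F_{\min}$ is the least positive value of $F$ on $\tau\ZZ^2$. Then $\mathcal M(0,0)\ge\mu$.

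Let $\Sigma_\pm$ be the sum of $\phi(w)F(z_w-\tau(i+1,j\pm1))$ over all heirs of round $i$. Rounding and the shift of the center change a displacement by at most $a$. By (\ref{super}) and (\ref{test}), the mean of $\Sigma_\pm$ given $A_i$ is at least $(1+3\alpha)\mathcal M(i,j)$. Let $\mathcal D$ be the disc of radius $2R$ about $\tau(i,j)$. Say that the site $(i,j)$ \emph{fails} if one of the following occurs:
\begin{enumerate}
\item The founders of round $i$ in $\mathcal D$ have more than $M^2L^2$ workers.
\item One of $\Sigma_\pm$ is below its conditional mean by more than $\alpha\mu$.
\item The rounds $\le i-2$ have at most $M^3L^2$ workers in $\mathcal D$, yet more than $L$ of the heirs contributing to $\Sigma_\pm$ are spoiled.
\end{enumerate}
Each round has at most $C_aML$ founders in $\mathcal D$. Given the rounds $\le i-2$, the first two events have probability at most $C_a/M$, by the inequalities of Markov and Chebyshev. All particles involved in spoiling a contributing heir lie in $\mathcal D$, as do their ancestors in $A_{i-1}$, if any. By (\ref{spoil}) and Lemma~\ref{walks}(c), the third event has conditional probability at most $C_{a,M}[\nabla(T)+L^3u_L]=o(1)$.

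Suppose that $\mathcal M(i,j)\ge\mu$ and that no site within a suitable distance $C_a$ of $(i,j)$ fails. The allowed strip moves at speed $\tau$, so only $C_a$ earlier rounds can have workers in $\mathcal D$. They have at most $C_aM^2L^2\le M^3L^2$ of them. The unspoiled heirs therefore contribute at least $(1+2\alpha)\mu-CR^2L\ge\mu$ to each of $\Sigma_\pm$. If the selection truncates a square on which $F>0$, that square alone contributes at least $\mu$. In either case $\mathcal M(i+1,j\pm1)\ge\mu$.

Given the rounds $\le i-2$, the failure of $(i,j)$ depends only on the trees of depth $2L$ founded by the members of $A_{i-1}$ within distance $3R$ of $\tau(i,j)$. (For $i=0$, use the trees of $A_0$.) Failures at distant sites of one row are thus conditionally independent. Pass to a sparse subset of sites in rows of equal parity, and condition row by row. It follows that any $m$ given sites all have a failure within distance $C_a$ with probability at most $\zeta^m$, where $\zeta$ is arbitrarily small for large $M$ and then small $\eta$. The contour argument for oriented percolation \cite{Durrett} now gives, with positive probability, an infinite path from $(0,0)$, with steps $(1,\pm1)$, which has no failure within distance $C_a$. On this event no list $A_i$ is empty. Hence $p_c\le p$.
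\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Let $\eta$ correspond to $\delta=1/2$ in Theorem~\ref{sharp}, and let $g_0$ be a large constant. If $g\ge g_0$, take the largest $T$ with $T\beta(T)\le\eta/2$. Then $T\ge g-1$ and $\nabla(T)\le\eta$. By maximality and Lemma~\ref{walks}(c), $\beta(T)\asymp1/T$. Since $\beta$ is non-decreasing, $\Delta_*\asymp1/T$, and both bounds follow from Theorem~\ref{sharp}.

If $g<g_0$, then $\Delta_*\asymp1$, and the upper bound is trivial. From any starting edge, the spine runs around a shortest cycle within $L=kd+g_0$ steps with probability at least $c$. Thus $\kappa_L(e)\ge c$ for all $p$, and Lemma~\ref{sub} gives $\Delta\ge c$.
\end{proof}

Finally, we record the resulting asymptotic formulas.

\begin{corollary}
Fix $d$ and $k$.

(a) Along any sequence of graphs with $p_c<1$ and $\nabla(\lceil1/\Delta_*\rceil)\to0$, we have $\Delta\sim B(\lceil1/\Delta_*\rceil)$.

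(b) Uniformly over graphs whose growth is not polynomial, $\Delta\sim B(\infty)$ as $g\to\infty$.

(c) For $d\ge3$, the infimum of $\Delta$ over infinite Cayley graphs of degree $d$ and girth $g$ is asymptotic to $d^{-1}(d-2)^2g\,(d-1)^{-g}$ as $g\to\infty$.
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{sharp} and the bound $\Delta\ge c\Delta_*$. For (b), note that the assumption $p_c<1$ was used only through Lemma~\ref{geom}. That Lemma gives $b_n\le Cn^{-4}$, so $\nabla(T)\le1/T+C/g$, and we may let $T\to\infty$. For (c), walks shorter than $g/2$ are determined by their endpoints, so $b_g\le C\rho^{-g/2}$ and $\nabla(g)\to0$. Every vertex lies on a $g$-cycle, so Eq.~(\ref{Cayley}) gives $B(g)\ge d^{-1}(d-2)^2g\,(d-1)^{-g}$. Example~\ref{ex} supplies the matching upper bound.
\end{proof}

The upper bound in Theorem~\ref{order} needs both the condition $p_c<1$ and the dependence on $k$. If $x,y$ generate a finite group $G$ whose Cayley graph has large girth, then $(x,1)$ and $(y,0)$ generate a subgroup of $G\times\ZZ$ whose Cayley graph has $p_c=1$, while $\Delta_*\le1/(g-1)$. Next, cut two edges of a finite cubic graph of large girth, keeping it connected, and use them to link its copies in the pattern of the square lattice. The resulting graph has large girth, $\rho=2$ and $p_c<1$. Each link needs two open vertices, so $p_c\ge2^{-1/2}$, and $\Delta$ is not small.

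In conclusion, the Hashimoto matrix determines both the bound (\ref{HP}) and the order of its error. The bound comes from the growth rate of the powers of the matrix, and the error from their diagonal entries. When $\nabla(1/\Delta_*)$ is small, the error is asymptotically the circuit sum (\ref{B}). When it is of order one, overlapping circuits cannot be neglected in our argument, and we obtain the order of $\Delta$ but not its coefficient. The constants in the upper bounds are not effective, because those of the structure theorem in Ref.~\cite{TT1} are not.

\end{document}
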